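# Traveling waves of selective sweeps: the limit for all times, the sharp blow-up threshold, and the runaway phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Mayberry studied a Moran model with mutation rate $\mu\to0$, population size $\mu^{-\alpha}$ and fitness $(1+\gamma)^j$ after $j$ mutations. They proved that the logarithmic type sizes converge, for generic parameters and up to an undetermined blow-up time $t^*$. We prove convergence without genericity and for all times, and we compute $t^*$, also for growing populations. At constant population size, blow-up occurs if and only if $\alpha\ge\kappa:=1+1/\gamma$. For $\alpha<\kappa$ the limit converges to an explicit traveling wave, which proves their conjecture that the times between sweeps converge. After blow-up, a typical individual carries $(N\mu^{\kappa})^{1/(1+\kappa)}\mu^{o(1)}$ mutations, where $N$ is the current population size.

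## 1. Model and results

### 1.1 The model

Fix $\gamma>0$, $\rho\ge0$ and $\alpha>0$, with $\alpha>1$ if $\rho=0$. Put
$$a=1+\gamma,\qquad \kappa=\frac a\gamma=\sum_{i\ge0}a^{-i},\qquad k=\lfloor\alpha\rfloor,\qquad L=\log(1/\mu),$$
$$\gamma_j=a^j-1,\qquad \lambda_j=(1+\rho)a^j-1,\qquad n(t)=\alpha+\rho t .$$

Let $X_j(t)$ be the number of individuals of type $j$, that is, with $j$ mutations. Let $N=\sum_jX_j$ and $W=\sum_ja^jX_j$. The dynamics are those of [DM]:

- each individual dies at rate 1 and is replaced by a newborn;
- additional newborns arrive at rate $\rho N$;
- every newborn has type $j$ with probability $a^jX_j/W$;
- each individual mutates from its type $j$ to type $j+1$ at rate $\mu$.

Initially everyone has type 0, and $L^{-1}\log N(0)\to\alpha$ in probability. Define
$$Y_j(t)=L^{-1}\log^+X_j(Lt),\qquad T_j=\inf\{t:X_j(t)\ge1\}.$$
Our time unit is $L$, whereas [DM] use $L/\gamma$. "W.h.p." means with probability tending to 1 as $\mu\to0$.

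### 1.2 What was known

Durrett and Mayberry [DM, Theorems 1 and 2] proved that $Y_j$ converges to a piecewise linear function and that $T_j/L$ converges. Their theorem has two restrictions. The parameters must be *generic*, meaning that no two events in their construction of the limit coincide. Also, convergence holds only before the time $t^*$ at which these events accumulate.

They showed that $t^*<\infty$ for sufficiently large $\alpha$, and noted that the same holds when $\rho>0$. For $\rho=0$, put $R_q=\sum_{i=1}^q\gamma/\gamma_i$. They proved that the times between successive new types converge when $\alpha\in(1,R_2)\cup(R_2,R_3)$; note that $R_3<11/6$. They conjectured this convergence, and $t^*=\infty$, for all $\alpha<R_\infty$. They also observed numerically that $R_\infty$ does not appear to be the true threshold [DM, §2.3].

Later work treats other models or other scalings.

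- Piecewise linear limits were obtained for competition models on finite trait spaces [CMT, CKS, BPT]. These limits are also constructed one invasion at a time, under non-degeneracy conditions.
- Schweinsberg [S] found the speed of adaptation when selection tends to zero and $\mu$ decays more slowly than any power of $N$.
- Much rarer mutations are treated in [US] and [HGSTW].
- For additive fitness and fixed $\mu$, the rate of adaptation is $(\log N)^{1+o(1)}$ [YEC, K].

To my knowledge, [DM] remains the best result for the present model and scaling.

### 1.3 New results

Set $b_0=c_0=0$. Given $c_0,\dots,c_j$, define
$$\ell_j(t)=a^{-j}\bigl(c_j+(1+\rho)t\bigr),\qquad u_j=\min_{i\le j}\ell_i,$$
$$b_{j+1}=\inf\{t\ge0:\ \alpha-c_j+a^ju_j(t)-t\ge1\},\qquad c_{j+1}=c_j+1+\gamma a^ju_j(b_{j+1}).\tag{1}$$
Finally let $u=\inf_j\ell_j$ and $t^*=\lim_jb_j$, and set
$$z_j(t)=\alpha-c_j+a^ju(t)-t=n(t)-a^j\bigl(\ell_j(t)-u(t)\bigr),\qquad y_j=z_j^+ .\tag{2}$$

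On an interval where $u=\ell_m$, type $m$ is *dominant*, meaning $z_m=n$, and $z_j$ has slope $\lambda_{j-m}$. A new type appears when the previous one reaches level 1. Thus $y_j$ extends the limit of [DM].

**Theorem 1 (no genericity, all times).** For every $j$, $Y_j\to y_j$ in probability, uniformly on compact subsets of $(0,\infty)$, and $T_j/L\to b_j$ in probability. If $t^*<\infty$, then $y_j(t)=(y_j(t^*)-(t-t^*))^+$ for $t\ge t^*$.

**Theorem 2 (blow-up time and traveling wave).**

**(a)** We have $t^*=\max\{t^\circ,t_c\}$, where
$$t^\circ=\frac{k+1-\alpha}{\lambda_k}+\sum_{j>k}\frac1{\lambda_j}<\infty,\qquad t_c=\inf\{t\ge0:\alpha+\rho t\ge\kappa\}\in[0,\infty].$$
In particular, for $\rho=0$, $t^*<\infty$ if and only if $\alpha\ge\kappa$.

**(b)** Let $\rho=0$ and $1<\alpha<\kappa$, and put $\tau=\kappa-\alpha$. The numbers $A_q=\kappa-q/\gamma_q$ increase from $A_1=1$ to $\kappa$. Let $\beta=\beta(\alpha)$ be affine on each interval $[A_q,A_{q+1}]$, with $\beta(A_q)=1/\gamma_q$. Then:

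- for large $j$, type $j$ is dominant exactly during $[b_j+\tau,\,b_{j+1}+\tau]$;
- $b_j-j\beta$ converges exponentially fast, so $b_{j+1}-b_j\to\beta$;
- locally uniformly in $t\ge0$,
$$y_j(b_j+t)\longrightarrow\Bigl(\int_0^t\bigl(a^{\lceil(\tau-s)/\beta\rceil}-1\bigr)\,ds\Bigr)^+\qquad(j\to\infty).$$

Since $\gamma_i>\gamma a^{i-1}$ for $i\ge2$, we have $R_\infty<\kappa$. So (b) proves the conjectured convergence on a strictly larger range, and (a) shows that this range is optimal. For $\gamma=0.1$, for example, $R_\infty\approx3.1$ while $\kappa=11$.

The proof also shows that, for $A_q<\alpha<A_{q+1}$ and large $j$, exactly $q$ types beyond $j$ have appeared when $j$ becomes dominant. Hence the long-run "regimes" of [DM] are separated by the $A_q$, rather than by the $R_q$ conjectured there. One has $A_2=R_2$, but $A_3>R_3$.

**Theorem 3 (after blow-up).** Suppose $t^*<\infty$. Fix $t>t^*$ and put
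$$\psi=\frac{\alpha+\rho t-\kappa}{1+\kappa}\ \ge 0 .$$
For every $\varepsilon>0$, w.h.p.:

1. no type larger than $\mu^{-\psi-\varepsilon}$ has appeared by time $Lt$;
2. at time $Lt$, all but a fraction $\varepsilon$ of the individuals have type at least $\mu^{-\psi+\varepsilon}$;
3. $\bigl|L^{-1}\log\max_{j>k}X_j(Lt)-\kappa(1+\psi)\bigr|\le\varepsilon$.

At constant population size there is therefore a phase transition at $\alpha=\kappa$. Below it, each further mutation takes time of order $\log N$. Above it, a positive power of $N$ mutations accumulate in time $O(\log N)$. At $\alpha=\kappa$ the number of mutations after blow-up diverges but is $N^{o(1)}$; we do not determine its exact order there.

**Method.** Instead of following individual sweeps, we identify the single random clock that drives reproduction of all types. Its limit is $u$. After blow-up, we use the fact that $X_j/X_{j+1}^{1/a}$ is almost unaffected by selection.

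Two ingredients have precedents. A constant delay between the appearance and the dominance of a type occurs, as an approximation for small selection coefficients, in [DF] and [S]. Lemma 5 is an exact counterpart. Exponentially compensated type sizes, used in Section 4, also appear in [DM] and [S].

## 2. The deterministic limit

**Lemma 4.**

1. All $b_j$ are finite, $0=b_0=\dots=b_k<b_{k+1}<\cdots$, and $c_j=j$ for $j\le k$. Moreover $u=u_j$ on $[0,b_{j+1}]$.
2. The function $u$ is concave, nondecreasing and $(1+\rho)$-Lipschitz, with $u(0)=0$. Hence each $z_j$ is concave.
3. We have $z_j(b_j)=(\alpha-j)^+$. For $j\ge k$, $z_j$ is strictly increasing on $[0,b_{j+1}]$ and $z_j(b_{j+1})=1$.
4. If $t^*<\infty$, then $u$ is constant on $[t^*,\infty)$.

*Proof.* Let $f_j(t)=\alpha-c_j+a^ju_j(t)-t$, so that $f_j=n-a^j(\ell_j-u_j)\le n$. The slope of $f_j$ is at least $\rho$ everywhere, and at least $\gamma$ where $f_j<n$. Since $\rho>0$ or $\alpha>1$, the slope is bounded below by a positive constant where $f_j\le1$. Thus $b_{j+1}<\infty$.

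For $t\le b_{j+1}$, (1) gives
$$n(t)-a^{j+1}\bigl(\ell_{j+1}(t)-u_j(t)\bigr)=f_j(t)-1-\gamma a^j\bigl(u_j(b_{j+1})-u_j(t)\bigr)<n(t).$$
Hence $u_{j+1}=u_j$ on $[0,b_{j+1}]$, and $f_{j+1}(b_{j+1})=f_j(b_{j+1})-1$.

All $c_i$ are nonnegative, so $u_j(0)=0$. For $j<k$ we get inductively $f_j(0)=\alpha-j\ge1$, $b_{j+1}=0$ and $c_{j+1}=j+1$. For $j\ge k$ we get inductively $f_j(b_j)=(\alpha-j)^+<1$, so $b_{j+1}>b_j$ and $f_j(b_{j+1})=1$. This proves 1 and 3. Part 2 holds because $u$ is an infimum of affine functions with slopes in $[0,1+\rho]$.

For $j>k$, the identity $z_j(b_j)=0$ gives
$$\ell_j(t)=u(b_j)+a^{-j}\bigl(\alpha-b_j+(1+\rho)t\bigr).\tag{3}$$
If $t^*<\infty$, the right side tends to $u(t^*)$ as $j\to\infty$. So $u\le u(t^*)$ everywhere, which proves 4. ∎

**Lemma 5 (exact delay).** For $j>k$, let $s_j=(b_j+\kappa-\alpha)/(1+\rho)$. Then $\ell_{j-1}(t)-\ell_j(t)$ has the sign of $t-s_j$.

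*Proof.* By (1), $a^j\ell_j-a^{j-1}\ell_{j-1}=1+\gamma a^{j-1}u(b_j)$. Together with (3), this gives
$$a^{j-1}\bigl(\ell_{j-1}(t)-\ell_j(t)\bigr)=\gamma a^{j-1}\bigl(\ell_j(t)-u(b_j)\bigr)-1=\frac{1+\rho}{\kappa}\,(t-s_j).\qquad∎$$

### Proof of Theorem 2(a)

The slope of $z_j$ is at most $\lambda_j$, with equality on intervals where $u=\ell_0$. By Lemma 4(3), $t^*\ge t^\circ$, with equality if $u=\ell_0$ on $[0,t^*)$.

Next we show $t^*\ge t_c$. We may assume $t^*<\infty$. For $i>k$, Lemma 4(3) gives
$$a^i\bigl(u(b_{i+1})-u(b_i)\bigr)=1+b_{i+1}-b_i\ge1 .$$
Multiplying by $a^{j-i}$ and summing over $i\ge j>k$ yields $a^j(u(t^*)-u(b_j))\ge\kappa$. Hence
$$n(t^*)\ge z_j(t^*)\ge\kappa-(t^*-b_j).$$
Letting $j\to\infty$ gives $t^*\ge t_c$.

It remains to show that $t^*>t_c$ implies $t^*=t^\circ$. In that case, for all large $j$ we have $n(b_j)\ge\kappa$, that is, $s_j\le b_j$. Since the $s_i$ increase, Lemma 5 gives
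$$\ell_i(b_j)\ge\ell_j(b_j)>u(b_j)\qquad(k\le i\le j).$$
The strict inequality holds because $z_j(b_j)=0<n(b_j)$. So the minimum $u(b_j)=u_j(b_j)$ is attained at an index $i<k$.

For $0\le i\le k$ and $t>0$, the sequence $\ell_i(t)=a^{-i}(i+(1+\rho)t)$ is log-concave in $i$. Thus $\ell_i\ge\min(\ell_0,\ell_k)$, and it follows that $u(b_j)=\ell_0(b_j)$. Since $u$ is concave, $u(0)=0$ and $u\le\ell_0$, we get $u=\ell_0$ on $[0,b_j]$. This holds for all large $j$, so $t^*=t^\circ$. ∎

### Proof of Theorem 2(b)

By (a), $b_j\to\infty$. Here $s_j=b_j+\tau$. By Lemma 5, for $j>k$ we have $\inf_{i\ge k}\ell_i=\ell_j$ exactly on $[s_j,s_{j+1}]$. The lines $\ell_i$ with $i<k$ are steeper than $\ell_k$, so they play no role at large times. This proves the first assertion.

*A recursion.* Let $j$ be large. For $t\in(b_j,s_j)\cap(s_m,s_{m+1})$,
$$z_j'(t)=a^{j-m}-1=\sum_{l=0}^{j}\gamma a^l\,\mathbf 1\{t<b_{j-l}+\tau\}.$$
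We integrate over $(b_j,s_j)$ and use $z_j(b_j)=0$ and $z_j(s_j)=\alpha$:
$$\sum_{l=0}^j\gamma a^l\,(\tau+b_{j-l}-b_j)^+=\alpha.\tag{4}$$

*The period.* By strict convexity of $q\mapsto a^q$, the ratio $q/\gamma_q$ decreases strictly, and it tends to 0. So $A_q\uparrow\kappa$. We claim that for $\alpha\in[A_q,A_{q+1}]$,
$$\sum_{l=0}^q\gamma a^l(\tau-l\beta)=\alpha,\qquad q\beta\le\tau\le(q+1)\beta .$$
All terms are affine in $\alpha$, so it suffices to check the endpoints. There $\tau=q\beta$ and $\tau=(q+1)\beta$ respectively, and the claim follows from the identity
$$\sum_{l=0}^{q}\gamma a^l(q-l)=\sum_{i=1}^q\gamma_i=\kappa\gamma_q-q,$$
applied with $q$ and with $q+1$. The inequalities $q\beta\le\tau\le(q+1)\beta$ are strict inside the interval. Since $\alpha>A_1$, we obtain
$$\tau>\beta,\qquad\sum_{l\ge0}\gamma a^l(\tau-l\beta)^+=\alpha.\tag{5}$$

*Convergence.* Put $e_j=b_j-j\beta$. Subtracting (5) from (4) gives, for large $j$,
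$$\sum_{l=1}^ja^l\bigl[(\tau-l\beta+e_{j-l}-e_j)^+-(\tau-l\beta)^+\bigr]=0.\tag{6}$$
If $e_j$ exceeded all earlier $e_i$, every bracket would be nonpositive and the first would be negative. This is impossible. Likewise $e_j$ cannot be smaller than all earlier $e_i$. So there is $B>0$ with $|e_i-e_j|\le B$ for all $i,j$.

Consequently the brackets with $l>d:=\lceil(\tau+B)/\beta\rceil$ vanish. The $l$-th bracket equals $\vartheta_{j,l}(e_{j-l}-e_j)$ with $\vartheta_{j,l}\in[0,1]$, and we can take $\vartheta_{j,1}\ge\min\{1,(\tau-\beta)/B\}$. So (6) expresses $e_j$ as a convex combination of $e_{j-1},\dots,e_{j-d}$ in which $e_{j-1}$ has weight at least some constant $\pi\in(0,1)$.

Let $\overline e_j$ and $\underline e_j$ be the maximum and minimum of $e_{j-d+1},\dots,e_j$. For large $j$ the intervals $[\underline e_j,\overline e_j]$ are nested. For $1\le i\le d$, induction on $i$ gives
$$\overline e_j-e_{j+i}\ge\pi^i(\overline e_j-e_j),\qquad e_{j+i}-\underline e_j\ge\pi^i(e_j-\underline e_j).$$
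Hence $\overline e_{j+d}-\underline e_{j+d}\le(1-\pi^d)(\overline e_j-\underline e_j)$, and $e_j$ converges exponentially fast.

Finally, $s_{j-l}-b_j\to\tau-l\beta$ for every $l\in\mathbb Z$. So $z_j'(b_j+s)\to a^{\lceil(\tau-s)/\beta\rceil}-1$ boundedly, for almost every $s\ge0$. Integration gives the profile. ∎

## 3. Probabilistic preliminaries

By conditioning and passing to subsequences, we may assume that $N(0)$ is deterministic. Throughout, $\mu$ is small, and $C$ denotes constants that do not depend on $\mu$.

The process $N$ is a Yule process, so $e^{-\rho t}N(t)/N(0)$ is a martingale with mean 1 and variance at most $1/N(0)$. By Doob's inequality,
$$L^{-1}\log N(Lt)\to n(t)\quad\text{in probability, uniformly in }t\ge0.\tag{7}$$

Births of type $j$ occur at total rate $r_jX_j$, where
$$r_j=(1+\rho)\frac{Na^j}{W}=a^jr_0,\qquad r_0\le1+\rho .$$
The total jump rate is at most $(2+\rho)N$. We write $\mathcal L$ for the generator and call $\mathcal LF$ the drift of $F$. All drift arguments below concern nonnegative processes. They are justified by stopping after finitely many jumps and applying Fatou's lemma.

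We use the following standard maximal inequality. Let $F\ge0$, and let $\Lambda$ be continuous, adapted and nondecreasing, with $\Lambda(0)=0$. If $F-\Lambda$ is a local supermartingale, then
$$P\Bigl(\sup_{s\le t}F(s)\ge x\Bigr)\le\frac{EF(0)+y}{x}+P(\Lambda(t)>y).\tag{8}$$
It follows by stopping when $\Lambda$ exceeds $y$.

**Lemma 6.** Fix $T<\infty$. Let $I=\{j\}$ or $I=\{j,j+1,\dots\}$, and put
$$S=\sum_{i\in I}X_i,\qquad \bar r=\frac1S\sum_{i\in I}r_iX_i .$$
Let $g$ be a function of the state with $|g|\le C$, such that $0\le1+g\le\bar r$ when $S>0$. Let $\sigma$ be a stopping time and $\zeta=\inf\{t\ge\sigma:S(t)\le L\}$. Then w.h.p.
$$S(t)\ge L^{-1}S(\sigma)\exp\Bigl(\int_\sigma^tg\Bigr)\qquad\text{for }\sigma\le t\le\zeta\wedge LT.$$

*Proof.* Let $\nu$ be the rate of replacements in which both the dying individual and the newborn have types in $I$. Then $S$ increases by one at rate at least $\bar rS-\nu$, and decreases by one at rate at most $(1+\mu)S-\nu$. For $S>L$,
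$$\mathcal L\frac1S\le\frac1S\Bigl(-\frac{\bar rS}{S+1}+\frac{(1+\mu)S}{S-1}\Bigr)\le\frac1S\Bigl(-g+\frac CL\Bigr).$$
So $\frac{S(\sigma)}{S(t)}\exp\int_\sigma^t(g-C/L)$, stopped at $\zeta$, is a supermartingale started at 1. The assertion therefore fails with probability at most $e^{CT}/L$. ∎

We apply this to the tails $S_j=\sum_{i\ge j}X_i$. Clearly $\bar r\ge r_j$. Each individual of type less than $j$ has fitness at most $1/a$ times the mean fitness in the tail. Therefore
$$\bar r\ge\frac{(1+\rho)a}{1+\gamma S_j/N}\ge1+\rho .$$
With $\chi=\gamma/(2+\gamma)$, we may thus take
$$g_j=\max\bigl\{r_j-1,\ \rho+\chi\mathbf 1\{S_j\le N/2\}\bigr\}\ge0.$$
If $S_j(\sigma)\ge L^3$, the bound of Lemma 6 rules out $\zeta\le LT$. So, for every stopping time $\sigma$, w.h.p.
$$S_j(\sigma)\ge L^3\quad\Longrightarrow\quad S_j(t)\ge L^{-1}S_j(\sigma)\exp\Bigl(\int_\sigma^tg_j\Bigr)\ \text{ for }\sigma\le t\le LT.\tag{9}$$

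## 4. Proof of Theorem 1

Define the random clock and the associated profiles by
$$\hat u(t)=\frac1L\int_0^{Lt}r_0(s)\,ds,\qquad\hat z_j(t)=\alpha-c_j+a^j\hat u(t)-t=n(t)-a^j\bigl(\ell_j(t)-\hat u(t)\bigr).$$
The function $\hat u$ is nondecreasing and $(1+\rho)$-Lipschitz. Let $\sigma_j(\varepsilon)$ be the first time at which
$$S_j\ge M_j(\varepsilon):=\max\{L^3,\ \mu^{-(\alpha-j)+\varepsilon}\}.$$

We prove by induction on $j$ that, for all $\varepsilon>0$ and $T<\infty$, the following hold w.h.p.

- **(I$_j$)** $T_j\ge(b_j-\varepsilon)L$, and $|\hat u-u|\le\varepsilon$ on $[0,b_j]$.
- **(II$_j$)** $X_j(Lt)\le e^{L(\hat z_j(t)+\varepsilon)}$ for $0\le t\le T$.
- **(III$_j$)** $\sigma_j(\varepsilon)\le(b_j+\varepsilon)L$.
- **(IV$_j$)** $S_j(Lt)\ge e^{L(\hat z_j(t)-\varepsilon)}$ for $b_j+\varepsilon\le t\le T$, and $\hat u\le\ell_j+\varepsilon$ on $[0,T]$.

Put $F_j(t)=X_j(t)\exp\bigl(-\int_0^t(r_j-1-\mu)\bigr)$. Since $\mu L\to0$ and $\varepsilon$ is arbitrary, (II$_j$) is equivalent to the bound $F_j\le e^{L(\alpha-c_j+\varepsilon)}$ on $[0,LT]$.

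The process $F_0$ is a local martingale, so (8) gives (II$_0$). Statements (I$_0$) and (III$_0$) are immediate.

**Step 1: (I$_j$) and (III$_j$) imply (IV$_j$).** Let $\delta$ be small and $\sigma=\sigma_j(\delta)$. Since $\sigma\ge T_j$, w.h.p. $|\sigma/L-b_j|\le\delta$. By Lemma 4(3) and the Lipschitz property,
$$\hat z_j(\sigma/L)\le(\alpha-j)^++C\delta,\qquad\text{while}\qquad S_j(\sigma)\ge e^{L((\alpha-j)^+-\delta)}.$$
Now (9), with $g_j\ge r_j-1$, gives $S_j(Lt)\ge e^{L(\hat z_j(t)-C\delta)}$ for $b_j+\delta\le t\le T$.

For these $t$, the inequality $S_j\le N$ and (7) give $\hat u\le\ell_j+C\delta$. For $t\le b_j+\delta$, (I$_j$) gives $\hat u\le u+C\delta\le\ell_j+C\delta$. The constants do not depend on $\delta$, so (IV$_j$) follows.

In Steps 2–4, assume all four statements for all indices up to $j$.

**Step 2: (I$_{j+1}$).** There is nothing to prove if $b_{j+1}=0$, so assume $j\ge k$. Before $T_{j+1}$ we have $N=\sum_{i\le j}X_i$. By (7) and (II$_i$), $i\le j$, this forces $\max_{i\le j}\hat z_i\ge n-\delta$, and hence $\hat u\ge u_j-\delta$. By (IV$_i$), $i\le j$, also $\hat u\le u_j+\delta$. Thus, for any $\delta>0$, w.h.p.
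$$|\hat u-u|\le\delta\quad\text{on }[0,\ b_{j+1}\wedge(T_{j+1}/L)].\tag{10}$$

Fix $t<b_{j+1}$. By Lemma 4(3), (10) and (II$_j$), there is $\eta>0$ such that w.h.p. $X_j\le\mu^{-1+\eta}$ up to time $Lt\wedge T_{j+1}$. The expected number of mutations $j\to j+1$ that occur before $Lt$ while $X_j\le\mu^{-1+\eta}$ is at most $Lt\mu^\eta\to0$. So $T_{j+1}>Lt$ w.h.p. Together with (10) and the Lipschitz property, this proves (I$_{j+1}$).

**Step 3: (II$_{j+1}$).** Let $s=(b_{j+1}-\delta)^+$. By Step 2 and the initial condition, w.h.p. $F_{j+1}=0$ on $[0,Ls]$. The drift of $F_{j+1}$ at time $t$ is
$$\mu F_j(t)\exp\Bigl(-\gamma a^j\int_0^tr_0\Bigr).$$
By (II$_j$), (I$_{j+1}$) and (1), its integral over $[Ls,LT]$ is w.h.p. at most
$$LT\exp\bigl\{L\bigl(\alpha-c_j-1-\gamma a^j\hat u(s)+\delta\bigr)\bigr\}\le e^{L(\alpha-c_{j+1}+C\delta)}.$$
Apply (8) from time $Ls$, on the event $F_{j+1}(Ls)=0$, with $C\delta<\varepsilon/2$. This proves (II$_{j+1}$).

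**Step 4: (III$_{j+1}$).** Write $M=M_{j+1}(\varepsilon)$ and $J=[L(b_{j+1}+\varepsilon/2),\,L(b_{j+1}+\varepsilon)]$. We claim that w.h.p.
$$S_j\ge2M/\mu\quad\text{throughout }J.\tag{11}$$

Suppose first that $\alpha>j+1$. Then $b_j=b_{j+1}=0$. By (III$_j$) and (9), $S_j\ge L^{-1}\mu^{-(\alpha-j)+\delta}$ on $[\delta L,\varepsilon L]$. Taking $\delta<\min\{\varepsilon/2,\alpha-j-1\}$ gives (11).

Suppose now that $\alpha\le j+1$. Then $M=L^3$ and $z_j(b_{j+1})=1$. By (IV$_j$) and (I$_{j+1}$), $S_j\ge\mu^{-1+C\delta}$ at time $L(b_{j+1}+\delta)$. Apply (9) from this time.

- If $\rho>0$, it gives exponential growth at rate at least $\rho$.
- If $\rho=0$, it gives growth at rate at least $\chi$ until $S_j$ exceeds $N/2$. From then on, a second application of (9) gives $S_j\ge N/(2L)=\mu^{-\alpha+o(1)}$, where $\alpha>1$.

In both cases, if $\delta$ is small compared with $\varepsilon$, then $S_j\ge\mu^{-1-\eta}$ on $J$ for some $\eta>0$. This proves (11).

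While $S_j\ge2M/\mu$ and $S_{j+1}<M$, we have $X_j\ge M/\mu$. The drift of $S_{j+1}$ is then at least $\mu X_j\ge M$, because tails have mean birth rate at least 1. Starting from the left endpoint of $J$, the expected time for which both conditions persist is therefore at most $(M+1)/M\le2$. Since $|J|\to\infty$, (III$_{j+1}$) follows. The induction is complete.

**Step 5: conclusion.** Since $T_j\le\sigma_j(\varepsilon)$, statements (I$_j$) and (III$_j$) give $T_j/L\to b_j$.

By (I$_j$), $\hat u(t)\to u(t)$ for $t<t^*$. For $t\ge t^*$ and every $j$, w.h.p.
$$u(b_j)-\varepsilon\le\hat u(t)\le\ell_j(t)+\varepsilon .$$
By Lemma 4(4), $\hat u(t)\to u(t)$ in this case too. The Lipschitz bound makes the convergence locally uniform. Hence $\hat z_j\to z_j$, and (II$_j$) gives w.h.p.
$$Y_j\le y_j+\varepsilon\quad\text{on }[0,T].\tag{12}$$

For the lower bound, Lemma 4 shows that $\{z_j>0\}$ is an interval with left endpoint $b_j$. Put $j'=\max(j,k)+1$. Choose $s\in(b_j,b_{j'})$ so close to $b_j$ that $z_j(s)>0$ and $z_j(s)>z_i(s)$ for $j<i<j'$. The latter condition is void unless $j<k$, and then it follows from $z_i(0)=\alpha-i$.

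W.h.p. $T_{j'}>Ls$. So by (IV$_j$) and (II$_i$),
$$X_j(Ls)=S_j(Ls)-\sum_{j<i<j'}X_i(Ls)\ge e^{L(z_j(s)-\varepsilon)}.$$

Let $t>s$ satisfy $z_j(t)>0$, and take $3\varepsilon<\min_{[s,t]}z_j$. Apply Lemma 6 with $I=\{j\}$, $g=r_j-1$ and $\sigma=Ls$. It gives $Y_j\ge z_j-2\varepsilon$ on $[s,t\wedge(\zeta/L)]$, and this bound itself rules out $\zeta\le Lt$.

We can take $s$ and $t$ to exhaust the interval $\{z_j>0\}$. Since $y_j$ is continuous and vanishes outside that interval, this and (12) give uniform convergence on compact subsets of $(0,\infty)$. The formula for $t\ge t^*$ follows from Lemma 4(4). ∎

## 5. Proof of Theorem 3

Fix $t>t^*$. By Theorem 2(a), $\psi\ge0$. The definition of $\psi$ is equivalent to
$$n(t)-\psi=\kappa(1+\psi).\tag{13}$$
Let $K$ be the largest type currently present, and let $r=r_K$ be its birth rate per individual. For $\delta>0$ put
$$V=\mu^{-\psi-\delta},\qquad\bar N=\mu^{-n(t)-\delta}.$$
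By (7), w.h.p. $N\le\bar N$ on $[0,Lt]$. The expected number of jumps made in $[0,Lt]$ from states with $N\le\bar N$ is at most $CL\bar N$.

### 5.1 An upper bound on the top birth rate

**Lemma 7.** There is a constant $B>1$ with the following property for small $\mu$. Start the chain in any state with $N\le\bar N$ and $r>V$. Let $\theta$ be the first time at which $r\le V$ or $N>\bar N$. Then
$$P\bigl(r(s)>B\,r(0)\text{ for some }s<\theta\bigr)\le\mu^{\delta/3}.$$

*Proof.* Let $h=\mu^{-1-\psi-\delta/2}$. Choose $D$ so large that $\kappa_D=\sum_{i=0}^{D-1}a^{-i}$ satisfies $\kappa_D(1+\psi+\delta/2)>\kappa(1+\psi)$. By (13), for small $\mu$,
$$(h/2)^{\kappa_D}>(1+\rho)a^D\bar N/V.\tag{14}$$
Let $m=K(0)$, and define
$$Q_j=\frac{X_{j+1}^{1/a}}{X_j+1},\qquad m\le j<m+D.$$
All the $Q_j$ vanish initially. Let $\zeta$ be the minimum of $\theta$, the first time at which $X_m=0$, and the first time at which some $Q_j\ge1/h$. The constants below do not depend on the initial state.

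*(i) Before $\zeta$ we have $m\le K<m+D$.* The top type increases by at most one per jump. So suppose $K=m+D$ at some time before $\zeta$. If $X_{j+1}\ge1$, then $Q_j<1/h$ implies $X_j\ge(h/2)X_{j+1}^{1/a}$. Iterating downwards from $X_{m+D}\ge1$ gives $X_m\ge(h/2)^{\kappa_D}$. But $r_mX_m\le(1+\rho)N$, so (14) gives $r=a^Dr_m<V$. This is a contradiction.

*(ii) The time $\zeta$ is short.* Before $\zeta$ we have $X_m\ge1$ and $r_m\ge a^{-D}r>a^{-D}V$. The count $X_m$ increases at rate at least $(r_m-1)X_m$ and decreases at rate at most $2X_m$. Hence
$$\mathcal L\log(1+X_m)\ge\frac{r_m-1}3-2\ge\frac{r}{4a^D}.$$
Since $X_m\le\bar N+1$ up to time $\zeta$, we get
$$E\int_0^\zeta r\,ds\le CL,\qquad E\zeta\le CL/V.\tag{15}$$

*(iii) The $Q_j$ stay small.* Write $x=X_j$, $y=X_{j+1}$ and $Q=Q_j$, and consider a time before $\zeta$. If $y=0$, only a mutation $j\to j+1$ changes $Q$, and $\mathcal LQ\le\mu$.

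If $y\ge1$, then $x+1>h$ and $1\le r_j\le r$. Decreases of $y$ lower $Q$, so we ignore them. In a jump that raises $y$ and lowers $x$, we change $y$ first. The contributions to the drift are as follows.

| Change | Rate | Increment of $Q$ is at most |
|---|---|---|
| $y$ increases by a birth | at most $ar_jy$ | $Q/(ay)$ |
| $y$ increases by a mutation | $\mu x$ | $1/(x+1)$ |
| $x$ increases | at least $(r_j-1)x$ | $-Q/(x+2)$ |
| $x$ decreases | at most $2x$ | $2Q/x$ |

The leading terms of the first and third rows cancel, leaving
$$\mathcal LQ\le\frac{2r_jQ}{x+2}+5Q+\mu\le\frac{2r}{h^2}+\frac5h+\mu .$$
By (15),
$$P\bigl(Q_j(\zeta)\ge1/h\bigr)\le h\,EQ_j(\zeta)\le CL\Bigl(\frac1h+\frac1V+\frac{h\mu}V\Bigr)\le CL\mu^{\delta/2}.$$

*(iv) Conclusion.* Let $\Delta=\mu^{\delta/2}$. By (15), $P(\zeta>\Delta)\le CL\mu^{\delta/2}$. With probability at least $1-C\Delta$, the following hold throughout $[0,\Delta]$:

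- a given initial individual of type $m$ has neither died nor mutated;
- $N\le2N(0)$;
- $W\ge W(0)/2$.

The last two follow from Markov's inequality. For the third, note that the initial individuals who die by time $\Delta$ have expected total initial fitness at most $\Delta W(0)$.

So, outside an event of probability at most $CL\mu^{\delta/2}\le\mu^{\delta/3}$, we have $\zeta=\theta\le\Delta$, and before $\theta$,
$$r\le a^Dr_m\le4a^Dr(0).$$
Take $B=4a^D$. ∎

**Proposition 8.** For every $\delta>0$, w.h.p. $r\le V$ on $[0,Lt]$.

*Proof.* We first check that one jump multiplies $r$ by at most $2a$. Write $r=(1+\rho)N/\Sigma$, where $\Sigma=a^{-K}W\ge1$.

- A mutation leaves $\Sigma'\ge\Sigma/a$.
- A replacement leaves $\Sigma'\ge\max\{1,\Sigma-1\}\ge\Sigma/2$.
- An additional birth increases $\Sigma$ and at most doubles $N$.

Initially $r=1+\rho\le V$. So each excursion of $r$ above $V$ starts at a value at most $2aV$. Apply Lemma 7 repeatedly, restarting whenever $r$ exceeds $B$ times its value at the previous start. By the strong Markov property, an excursion exceeds $(2aB)^i\,2aV$ while $N\le\bar N$ with probability at most $\mu^{i\delta/3}$.

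The expected number of excursions started in $[0,Lt]$ while $N\le\bar N$ is at most $CL\bar N$. Fix $i$ with $i\delta/3>n(t)+\delta$. A union bound gives $r\le CV$ on $[0,Lt]$ w.h.p. Applying this with $\delta/2$ in place of $\delta$ removes the constant. ∎

### 5.2 An upper bound on all type sizes

**Proposition 9.** For every $\varepsilon>0$, w.h.p. $X_j(s)\le\mu^{-\kappa(1+\psi)-\varepsilon}$ for all $j\ge k$ and all $s\le Lt$.

*Proof.* Fix $\omega\in(1/a,1)$ and $\delta>0$. Put
$$p=L^2,\qquad H=V\mu^{-1-\delta},\qquad Z_j=\frac{X_j}{(X_{j+1}+p)^\omega}.$$
It suffices to show that w.h.p.
$$Z_j\le H\quad\text{on }[0,Lt],\ \text{for all }j\ge k.\tag{16}$$
Indeed, $M=\max_{j\ge k}X_j$ is finite, and (16) gives $M\le H(M+p)^\omega$. Hence $M\le(2H)^{1/(1-\omega)}$. Since $1/(1-\omega)\to\kappa$ as $\omega\downarrow1/a$, the proposition follows by taking $\omega-1/a$ and $\delta$ small.

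*The index $j=k$.* On $[0,b_{k+1}]$ we have $y_k\le1$. By (2), the function $z_k-z_{k+1}/a$ is decreasing, and it equals 1 at $b_{k+1}$. So $y_k-y_{k+1}/a\le1$ at all times. By Theorem 1 and (12), w.h.p. $Z_k\le\mu^{-1-\delta}\le H$ on $[0,Lt]$. Near time 0 only (12) is needed, because $y_{k+1}$ vanishes there.

*The indices $j>k$.* Let $\zeta$ be the first time at which $N>\bar N$, or $r>V$, or $Z_i>H$ for some $i\ge k$. We claim that for small $\mu$, uniformly in $j>k$,
$$\mathcal L(Z_j^p)\le0\quad\text{before }\zeta,\text{ whenever }Z_j\ge H/2.\tag{17}$$

Write $w=X_{j-1}$, $x=X_j$, $y=X_{j+1}$, $v=y+p$ and $F=Z_j^p$. Then $x\ge H/2\ge p$ and $v\ge p$.

A mutation $j\to j+1$ occurs at rate $\mu x$. By Bernoulli's inequality, it multiplies $F$ by at most
$$(1+1/v)^{-\omega p}\le\frac1{1+\omega p/v}\le1-\frac{\omega p}{2v}.$$

For any other jump, with increments $(\xi,\eta)\in\{-1,0,1\}^2$ of $(x,y)$, Taylor's formula gives
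$$\frac{F'-F}{pF}\le\frac\xi x-\frac{\omega\eta}v+Cp\Bigl(\frac{\xi^2}{x^2}+\frac{\eta^2}{v^2}\Bigr).$$
Summed over these other jumps and weighted by their rates,

- $\xi$ gives $(r_j-1)x+\mu w$, and $\xi^2$ gives at most $(r_j+1)x+\mu w$;
- $\eta$ gives $(ar_j-1-\mu)y$, and $\eta^2$ gives at most $(ar_j+2)y$.

Using $y/v=1-p/v$ and $p/x\le2p/H\to0$, we obtain
$$\frac{\mathcal LF}{pF}\le\Bigl[-(a\omega-1)r_j-(1-\omega)+\mu+\frac{Cp(r_j+1)}x\Bigr]+\frac{Cp(r_j+1)-\omega\mu x/2}{v}+\frac{2\mu w}x .$$
We bound the three terms in turn.

- The first is at most $-(1-\omega)/2$, since $a\omega>1$ and $p/x\to0$.
- For the second, $r_j\le r\le V$, while $\mu x\ge V\mu^{-\delta}/2$ is much larger than $pV$. So it is at most $-\omega\mu x/(4v)$.
- For the third, $Z_{j-1}\le H\le2Z_j$ gives $w\le2Hx^\omega\le4x(x/v)^\omega$. So it is at most $8\mu(x/v)^\omega$.

Because $\omega<1$, we have $\sup_{P\ge0}(8P^\omega-\omega P/4)<\infty$. Therefore
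$$\frac{\mathcal LF}{pF}\le-\frac{1-\omega}2+C\mu<0,$$
which proves (17).

For $j>k$ we have $Z_j(0)=0$. A jump that takes $Z_j$ from below $H/2$ to at least $H/2$ multiplies it by $1+o(1)$, so it lands below $3H/4$. By (17) and optional stopping, the probability that $Z_j$ then exceeds $H$, by time $\zeta$ and before returning below $H/2$, is at most $(3/4)^p$.

Each jump changes at most four of the $Z_j$. So the expected number of such entrances before $\zeta\wedge Lt$, summed over all $j>k$, is at most $CL\bar N$. Hence
$$P\bigl(\zeta\le Lt,\ Z_j(\zeta)>H\text{ for some }j>k\bigr)\le CL\bar N\,(3/4)^{L^2}\to0.$$
The other possible causes of $\zeta\le Lt$ are excluded w.h.p. by (7), Proposition 8 and the case $j=k$. This proves (16). ∎

### 5.3 Completion of the proof

*Assertion 1.* Births of type $j$ occur at rate at most $rX_j$, and each raises $\log W$ by at most $a^j/W$. Mutations contribute at most $\gamma\mu$ to the drift of $\log W$. Thus $\mathcal L\log W\le r+\gamma\mu$.

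By Proposition 8 and (8), w.h.p. $\log W\le L^2V$ on $[0,Lt]$. Since $K\log a\le\log W$, taking $\delta<\varepsilon$ proves the assertion.

*Assertion 2.* For each fixed $j$, Theorem 1 gives
$$y_j(t)\le\bigl(n(t^*)-(t-t^*)\bigr)^+<n(t).$$
So the types $j\le k$ make up a vanishing fraction of the population at time $Lt$.

By Proposition 9 with $\varepsilon/2$, and by (13), the types $k<j<\mu^{-\psi+\varepsilon}$ contain w.h.p. at most
$$\mu^{-\psi+\varepsilon}\cdot\mu^{-\kappa(1+\psi)-\varepsilon/2}=\mu^{-n(t)+\varepsilon/2}$$
individuals. By (7), this is also a vanishing fraction.

*Assertion 3.* The upper bound is Proposition 9. For the lower bound, w.h.p. at least half of the population has type greater than $k$. By assertion 1, these individuals occupy at most $\mu^{-\psi-\varepsilon/2}$ types. By (7) and (13), one of these types has at least $\mu^{-\kappa(1+\psi)+\varepsilon}$ members. ∎
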